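\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{mthm}{Theorem}\renewcommand{\themthm}{\Alph{mthm}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\theoremstyle{remark}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\gen}[1]{\langle #1 \rangle}
\DeclareMathOperator{\Aff}{Aff}

\title[Residual finiteness of graphs of free groups]{An elementary proof of the residual finiteness criterion for graphs of free groups with cyclic edge groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Abgrall and Munro proved that a finite graph of free groups with cyclic edge groups has residually finite fundamental group exactly when every Baumslag-Solitar subgroup is residually finite, and that this can be read off a finite labeled graph. We give a short proof of both statements which uses only classical Bass-Serre theory. Small-cancellation theory and the theorems of Agol and Wise are replaced by a count of edges in the Cayley graph of a finite group of prime exponent.
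\end{abstract}

\maketitle

\section{Introduction}

A group is \emph{residually finite} if homomorphisms to finite groups separate its elements. Free groups have this property, and it is inherited by subgroups and free products. It can be lost in an HNN-extension, even of $\ZZ$: the \emph{Baumslag-Solitar group}
\[BS(m,n)=\gen{a,t\mid ta^mt^{-1}=a^n},\qquad m,n\neq 0,\]
fails to be residually finite precisely when $1$, $|m|$, $|n|$ are distinct \cite{BS,Mes}.

Confirming a conjecture of Wise \cite{Wis00}, Abgrall and Munro \cite{AM} showed that among graphs of free groups with cyclic edge groups there is no other obstruction. We give a new proof of their theorem.

\begin{mthm}[Abgrall--Munro]\label{mthm:A}
Let $G$ be the fundamental group of a finite graph of groups whose vertex groups are free, of any rank, and whose edge groups are cyclic. Then $G$ is residually finite if and only if each of its Baumslag-Solitar subgroups is. Whether this holds can be decided from a presentation of the splitting.
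\end{mthm}

Wise had earlier determined which of these groups are subgroup separable \cite{Wis00}, and Levitt had proved Theorem~\ref{mthm:A} for infinite cyclic vertex groups \cite[Corollary~7.7]{Lev}. The proof in \cite{AM}, the only one we know of in general, passes to a $C'(\frac16)$ quotient of a free vertex group $F$. That quotient is residually finite by Wise's cubulation theorem \cite{Wis04} and Agol's theorem \cite{Ago}. Finite covers are then assembled from tubes, and lifts of normalized words are analyzed with disc diagrams.

Our proof needs none of these tools and assumes none of these results. As in \cite{AM}, the task is to find finite quotients of $F$ in which the roots of the edge groups have prescribed orders, and in which a given product of large powers of these roots survives. We start from a quotient of $F$ of large prime exponent $p$. In its Cayley graph the roots trace out circles of length at least $p$. Two circles share a number of edges bounded independently of $p$, simply because distinct subgroups of order $p$ meet trivially. We can therefore mark a few edges on the circles followed by our word so that no other circle contains two marks. Labeling the marked edges by elements of order $p$ in a free product of finite groups produces the desired quotient. The orders and the survival of the word come from this one construction, and the rest of $G$ enters only through a normal form argument.

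Several ingredients have precedents. The labeled graph $\Gamma$ and the criterion on it come from \cite{AM}. Prescribing orders of independent elements is Wise's \emph{omnipotence} \cite[Theorem~3.5]{Wis00}; see also \cite{Wil,BW,She}. From that circle of ideas we take the method of adjusting orders by a homomorphism defined on a finite cover. Omnipotence itself does not suffice here, since it controls neither the prime factors of the common constant nor products of large powers. The statement about such products is a finite-quotient analogue of Baumslag's lemma on big powers \cite{Bau62}. Gluing compatible finite quotients is also Baumslag's method \cite{Bau63}, and the splitting to which we apply it is a variant of the tree of cylinders of Guirardel and Levitt \cite{GL}.

Section~\ref{sec:background} lists the classical facts that we use. Section~\ref{sec:gbs} treats graphs of infinite cyclic groups, giving a direct proof of Levitt's theorem. Section~\ref{sec:detect} attaches a labeled graph $\Gamma$ to $G$ and shows that an obstruction in $\Gamma$ yields a non residually finite Baumslag-Solitar subgroup. Section~\ref{sec:rf} proves that $G$ is residually finite when there is no obstruction.

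\section{Background}\label{sec:background}

\subsection{Graphs of groups}

Our reference is \cite{Ser}. Paths in a graph may cross edges in either direction, and a path is \emph{immersed} if no edge is immediately followed by its reverse. We use the normal form theorem, which says that a reduced word of positive length in a graph of groups is non-trivial \cite[I.5.2, Theorem~11]{Ser}. For HNN-extensions this is Britton's Lemma. An automorphism of a tree without inversions is either \emph{elliptic}, and fixes a non-empty subtree, or \emph{hyperbolic}, and has an axis which lies in every non-empty invariant subtree.

\begin{rem}\label{rem:collapse}
Identify all the vertices of a finite connected graph of groups, and give the new vertex the free product of the vertex groups. The resulting multiple HNN-extension is the free product of the original fundamental group with a free group. Indeed, in a graph of spaces we have only identified finitely many points.
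\end{rem}

\subsection{Residual finiteness}

We rely on two classical results.

\begin{thm}\label{thm:classical}\leavevmode
\begin{enumerate}
\item The fundamental group of a finite graph of finite groups is virtually free, hence residually finite \cite[II.2.6, Proposition~11]{Ser}.
\item A free product of finitely many residually finite groups is residually finite \cite{Gru}.
\end{enumerate}
\end{thm}

\begin{lm}[\cite{Mes}]\label{lem:BS}
If $1$, $|m|$, $|n|$ are distinct, then $BS(m,n)$ is not residually finite.
\end{lm}

\begin{proof}
By symmetry assume $1<|m|<|n|$. In a finite quotient, the subgroups $\gen{a^m}$ and $\gen{a^n}$ of $\gen a$ are conjugate, so they have the same order and coincide. Thus $t^{-1}a^mt$ commutes with $a$ in every finite quotient. By Britton's Lemma it does not commute with $a$ in $BS(m,n)$.
\end{proof}

\subsection{Free groups}

Let $F$ be free on a set $X$. Call a finite set $A$ of non-trivial cyclically reduced words \emph{independent} if no element of $A$ is a proper power, and none is conjugate to another or to the inverse of another. The centralizer of $w\in A$ is $\gen w$, and $w$ is not conjugate to $w^{-1}$. Hence, for $v,w\in A$ and $f\in F$,
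\begin{equation}\label{eq:indep}
fvf^{-1}\text{ commutes with }w\quad\Longleftrightarrow\quad v=w\text{ and }f\in\gen w.
\end{equation}

The next lemma is a standard matrix form of the argument of Magnus \cite{Mag}.

\begin{lm}\label{lem:exponent}
Given finitely many non-trivial elements of $F$, for every sufficiently large prime $p$ there is a finite quotient of $F$ of exponent $p$ in which they all remain non-trivial.
\end{lm}

\begin{proof}
Taking products, it suffices to treat one element $f=x_1^{r_1}\cdots x_l^{r_l}$, where $x_i\in X$, $x_i\neq x_{i+1}$ and $r_i\neq0$. Let $p$ exceed $l$ and all $|r_i|$. The upper unitriangular matrices of size $l+1$ over $\FF_p$ form a group of exponent $p$, since $(I+U)^p=I+U^p=I$ for $U$ strictly upper triangular. Send $x\in X$ to $I+U_x$, where $U_x$ is the sum of the matrix units $E_{i,i+1}$ over all $i$ with $x_i=x$. As $U_x^2=0$, the image of $f$ is $\prod_i(I+r_iU_{x_i})$. Its top right entry is $r_1\cdots r_l\neq0$.
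\end{proof}

\section{Unbalanced cycles and Baumslag-Solitar subgroups}\label{sec:gbs}

\begin{defi}\label{def:labeled}
A \emph{labeled graph} $\Gamma$ has a finite vertex set $A$ and a finite edge set $J$. The edge $j$ joins $u_j$ to $v_j$, and its ends at these vertices carry non-zero integer labels $m_j$ and $n_j$ respectively.

A closed path is an \emph{unbalanced cycle} if the product of the labels at the initial ends of its edges and the product of the labels at their terminal ends differ in absolute value. A non-trivial immersed path is \emph{strict} if neither the end at which it starts nor the end at which it finishes is labeled $\pm1$. A component of $\Gamma$ is \emph{obstructed} if it contains both an unbalanced cycle and a strict path.
\end{defi}

Each component $\Lambda$ of $\Gamma$ describes a graph of infinite cyclic groups, with edge inclusions given by the labels. Let $C_\Lambda$ be its fundamental group. By Remark~\ref{rem:collapse}, the group
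\[H_\Gamma=\gen{z_w\ (w\in A),\ t_j\ (j\in J)\mid t_jz_{u_j}^{m_j}t_j^{-1}=z_{v_j}^{n_j}}\]
is the free product of the groups $C_\Lambda$ and a free group. Let $N$ be the product of all labels. Define a homomorphism to the affine group of the line by
\[\rho\colon H_\Gamma\to\Aff(\ZZ[1/N]),\qquad \rho(z_w)(\xi)=\xi+1,\qquad \rho(t_j)(\xi)=\frac{n_j}{m_j}\,\xi,\]
and let $\Delta(h)$ be the slope of $\rho(h)$. Reduction modulo large primes shows that $\Aff(\ZZ[1/N])$ is residually finite. Reducing $\rho$ modulo $p^2$ gives the following.

\begin{lm}\label{lem:psquared}
For each prime $p$ not dividing $N$, the group $H_\Gamma$ has a finite quotient in which every $z_w$ has order $p^2$.\qed
\end{lm}

Fix a component $\Lambda$, write $C=C_\Lambda$, and let $T$ be the Bass-Serre tree of $C$. The vertex stabilizers $C_x$ are infinite cyclic and pairwise commensurable, and $\rho$ embeds each of them in the group of translations. So $\Delta$ is trivial on elliptic elements, and a relation $hg^mh^{-1}=g^n$ with $g^m\neq1$ and $g$ elliptic forces $\Delta(h)=n/m$. Also, $\Lambda$ contains an unbalanced cycle if and only if $\Delta(C)\not\subseteq\{\pm1\}$.

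The group $C_x$ moves an edge at $x$ exactly when the corresponding label is not $\pm1$. Call a non-trivial geodesic segment $[x,y]$ of $T$ \emph{strict} if $C_x$ moves its first edge and $C_y$ moves its last edge. Then $T$ contains a strict segment if and only if $\Lambda$ contains a strict path. Indeed, strict paths lift to strict segments. Conversely, a shortest strict segment $[x,y]$ has immersed projection: if the projection backtracked at the image of $x'$, then $C_{x'}$ would move the last edge of $[x,x']$, which would be a shorter strict segment.

\begin{pro}\label{pro:unobstructed}
If $\Lambda$ is not obstructed, then $C$ is residually finite.
\end{pro}

\begin{proof}
Suppose first that $\Delta(C)\subseteq\{\pm1\}$, and let $g\neq1$ be elliptic. Each of the finitely many generators of $C$ conjugates some non-trivial power of $g$ to itself or to its inverse. After replacing $g$ by a power, $\gen g$ is therefore normal and contained in all vertex and edge groups. For $r\geq1$, the quotient $C/\gen{g^r}$ is the fundamental group of a finite graph of finite groups. Since $\bigcap_r\gen{g^r}=1$, Theorem~\ref{thm:classical} shows that $C$ is residually finite.

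Otherwise $\Delta(C)\not\subseteq\{\pm1\}$ and $T$ has no strict segment. We show that $\rho$ is injective on $C$. Any two elliptic elements fix a common vertex, or else the shortest segment between their fixed trees would be strict. So the elliptic elements form a normal subgroup $E$, on which $\rho$ is injective. A non-trivial $c\in C\cap\ker\rho$ would be hyperbolic, and would centralize $E$ because $[c,E]\subseteq E\cap\ker\rho=1$. The fixed tree of each element of $E$ would then contain the axis of $c$. Thus $E$ would be an infinite cyclic normal subgroup, forcing $\Delta(C)\subseteq\{\pm1\}$, a contradiction.
\end{proof}

\begin{pro}\label{pro:obstructed}
If $\Lambda$ is obstructed, then $C$ contains some $BS(m,n)$ with $1$, $|m|$, $|n|$ distinct.
\end{pro}

\begin{proof}
Let $[x,y]$ be a strict segment with first edge $e$, and let $C_x=\gen g$ and $C_y=\gen{g'}$. Choose $h\in C$ with $|\Delta(h)|\neq1$, so that $d=d(x,hx)>0$.

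We may assume that $[x,hx]$ and $[x,h^{-1}x]$ both begin with $e$. Indeed, suppose $[x,hx]$ does not. Since $g'$ moves the last edge of $[x,y]$, the segment $[x,g'hx]$ passes through $y$, and $[hx,g'^{-1}x]$ passes through $x$. So replacing $h$ by $g'h$ makes $[x,hx]$ begin with $e$, and changes neither $\Delta(h)$ nor the first edge of $[x,h^{-1}x]$. Now do the same for $h^{-1}$.

Write $C_x\cap C_{h^{-1}x}=\gen{g^m}$ and $C_x\cap C_{hx}=\gen{g^n}$, with signs chosen so that $hg^mh^{-1}=g^n$. Then $|m|,|n|>1$ because $ge\neq e$, and $|m|\neq|n|$ because $\Delta(h)=n/m$. The element
\[\tau=hgh^{-1}gh\]
also satisfies $\tau g^m\tau^{-1}=g^n$. As $ge\neq e$, the three segments
\[[x,hx],\qquad hg[x,h^{-1}x],\qquad hgh^{-1}g[x,hx]\]
concatenate without backtracking. Hence $[x,\tau^{\pm1}x]$ has length $3d$ and begins with $[x,h^{\pm1}x]$.

We claim that the map $BS(m,n)\to C$ given by $a\mapsto g$, $t\mapsto\tau$ is injective. It is injective on $\gen a$, so consider the image $g^{i_0}\tau^{\epsilon_1}g^{i_1}\cdots\tau^{\epsilon_r}g^{i_r}$ of a reduced word, with $r\geq1$ and $\epsilon_j=\pm1$. Its prefixes move $x$ along $r$ consecutive segments of length $3d$. If the $j$-th segment overlapped the next in length at least $d$, we would have $h^{-\epsilon_j}x=g^{i_j}h^{\epsilon_{j+1}}x$, that is,
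\[h^{\epsilon_j}g^{i_j}h^{\epsilon_{j+1}}\in C_x.\]
For $\epsilon_j=\epsilon_{j+1}$ this contradicts $|\Delta(h)|\neq1$. For $(\epsilon_j,\epsilon_{j+1})=(1,-1)$ it means that $m$ divides $i_j$, and for $(-1,1)$ that $n$ divides $i_j$; both are excluded in a reduced word. So all the overlaps are shorter than $d$, the middle third of each segment survives cancellation, and the element moves $x$.
\end{proof}

\section{Detecting Baumslag-Solitar subgroups}\label{sec:detect}

Let $G$ be as in Theorem~\ref{mthm:A}. By Remark~\ref{rem:collapse}, the free product $G'$ of $G$ with some free group is a multiple HNN-extension of a free group $F$ over finitely many cyclic subgroups. We absorb into $F$ the stable letters of the trivial edge groups. If no stable letter remains then $G$ is free and there is nothing to prove, so assume that one does.

Choose an independent set $A\subset F$ such that each associated subgroup is conjugate into $\gen w$ for some $w\in A$. Multiplying the stable letters on both sides by elements of $F$, we obtain
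\begin{equation}\label{eq:standard}
G'=\gen{F,\ t_j\ (j\in J)\mid t_ju_j^{m_j}t_j^{-1}=v_j^{n_j}},\qquad u_j,v_j\in A,\quad m_j,n_j\neq0.
\end{equation}
These data form a labeled graph $\Gamma$ with vertex set $A$, as in \cite[Section~4]{AM}.

\begin{defi}\label{def:K}
Let $H$ be a group with elements $z_w$ of infinite order, indexed by $w\in A$. Form the graph of groups with two vertex groups $F$ and $H$, joined by one edge for each $w\in A$ which identifies $w$ with $z_w$. For any fixed $w_0\in A$, its fundamental group is
\[K(F,H)=\gen{F,\ H,\ s_w\ (w\in A)\mid s_wws_w^{-1}=z_w,\ s_{w_0}=1}.\]
\end{defi}

\begin{lm}\label{lem:K}
The group $K(F,H_\Gamma)$ is the free product of $G$ with a free group.
\end{lm}

\begin{proof}
Eliminate the generators $z_w$, and replace $t_j$ by the generator $s_{v_j}^{-1}t_js_{u_j}$. The relations become those of \eqref{eq:standard}, and the $s_w$ with $w\neq w_0$ occur in none of them.
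\end{proof}

\begin{cor}\label{cor:obstructed}
If $\Gamma$ has an obstructed component, then $G$ has a Baumslag-Solitar subgroup which is not residually finite.
\end{cor}

\begin{proof}
By Proposition~\ref{pro:obstructed}, the group $H_\Gamma\leq K(F,H_\Gamma)$ contains $BS(m,n)$ with $1$, $|m|$, $|n|$ distinct. This subgroup is not residually finite by Lemma~\ref{lem:BS}. Let it act on the tree of the free product in Lemma~\ref{lem:K}. As $a^m$ and $a^n$ have the same translation length, $a$ fixes a vertex. Edge stabilizers are trivial, so this is the only vertex fixed by $a^m$ or by $a^n$, and $t$ fixes it too. Not being free, $BS(m,n)$ is conjugate into $G$.
\end{proof}

\begin{rem}\label{rem:algorithm}
One computes $\Gamma$ from the splitting by extracting roots and testing conjugacy in $F$. To find an unbalanced cycle in a component, it suffices to test the basic cycles of a spanning tree. A shortest strict path repeats no oriented edge, so it has length at most $2|J|$. Thus it is decidable whether $\Gamma$ has an obstructed component.
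\end{rem}

\section{Residual finiteness}\label{sec:rf}

Throughout this section $F$ is free on a set $X$, and $A\subset F$ is non-empty and independent. We prove the following combination result.

\begin{pro}\label{pro:main}
Let $H$ be a residually finite group with elements $(z_w)_{w\in A}$. Suppose that, for infinitely many primes $p$, some finite quotient of $H$ gives every $z_w$ an order divisible by $p^2$. Then $K(F,H)$ is residually finite.
\end{pro}

\begin{ex}
In $H=\gen{z,t\mid tzt^{-1}=z^2}$, the element $t^{-1}zt$ lies outside $\gen z$. In every finite quotient, however, $z$ has some odd order $n$ and $t^{-1}zt=z^{(n+1)/2}$. So a reduced word of $K(F,H)$ need not stay reduced in any quotient of $H$ that we can use: some of its $H$-syllables turn into large powers of elements of $A$.
\end{ex}

This leads us to the following words.

\begin{defi}
Fix a finite set $S\subset F$ and positive integers $k$, $D$ and $(n_w)_{w\in A}$. A word
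\[\omega=f_0w_1^{r_1}f_1\cdots w_l^{r_l}f_l\qquad(1\leq l\leq k,\quad f_i\in S,\quad w_i\in A)\]
is \emph{admissible} if $D\leq r_i\leq n_{w_i}-D$ for all $i$, and $f_i\notin\gen{w_i}$ whenever $0<i<l$ and $w_i=w_{i+1}$.
\end{defi}

\begin{pro}\label{pro:quotient}
Given $S$ and $k$, there is $D$ with the following property. For every sufficiently large prime $p$ and all positive multiples $(n_w)_{w\in A}$ of $p^2$, there is a finite quotient $\overline F$ of $F$ in which each $w\in A$ has order exactly $n_w$, and in which all admissible words and all elements of $S\setminus\{1\}$ are non-trivial.
\end{pro}

We prove this in the next two subsections, and then deduce Proposition~\ref{pro:main}.

\subsection{Circles}

Enlarge $S$ so that it contains $u'u^{-1}$ for all prefixes $u,u'$ of words of $A$, the empty prefix included. Let $R$ be the greatest length of an element of $S$, and put
\[M=\sum_{w\in A}|w|,\qquad D=(k+1)R+2k+(k+2kM)M^2+1.\]
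For every large prime $p\geq D$, Lemma~\ref{lem:exponent} provides a finite quotient $P$ of $F$ of exponent $p$ which kills no non-trivial element of $S\cup A$, and no non-trivial commutator $[fvf^{-1},w]$ with $f\in S$ and $v,w\in A$. By \eqref{eq:indep}, for such $f,v,w$,
\begin{equation}\label{eq:P}
fvf^{-1}\text{ commutes with }w\text{ in }P\quad\Longrightarrow\quad v=w\text{ and }f\in\gen w\text{ in }F.
\end{equation}
Fix such $p$ and $P$, and fix positive multiples $n_w$ of $p^2$.

Let $V$ be the Cayley graph of $P$, with an edge from $g$ to $gx$ for each $g\in P$ and $x\in X$. A \emph{circle} is a pair consisting of some $w\in A$ and a coset $g\gen w\subseteq P$. We view it as the oriented cycle in $V$ obtained by reading $w^p$ from $g$.

\begin{lm}\label{lem:circles}
Circles are embedded, distinct circles share at most $M^2$ edges, and each edge lies on at most $M$ circles.
\end{lm}

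\begin{proof}
There are $M$ pairs $(w,u)$ with $w\in A$ and $u$ a proper, possibly empty, prefix of $w$. Each defines a subgroup $\gen{u^{-1}wu}\leq P$ of order $p$, and these subgroups are distinct. Indeed, if $(w,u)$ and $(w',u')$ give the same subgroup, then \eqref{eq:P} with $f=u'u^{-1}$ shows that $w=w'$ and $u'\in\gen wu$ in $F$. As $w$ is cyclically reduced, $u=u'$.

The circle $(w,g\gen w)$ visits the vertices $gw^iu$, where $0\leq i<p$ and $u$ is a proper prefix of $w$. If $gw^iu=gw^ju'$, then $u^{-1}wu=u'^{-1}wu'$ in $P$, so $u=u'$ and $i=j$. Hence the circle is embedded. Its vertex set is the union of the $|w|$ cosets
\[g\gen wu=gu\gen{u^{-1}wu}.\]
Cosets of distinct subgroups of order $p$ share at most one point, and cosets of the same subgroup coming from distinct circles are disjoint. So distinct circles share at most $M^2$ vertices, hence at most $M^2$ edges. Finally, a vertex lies in just one coset of each of the $M$ subgroups, so it lies on at most $M$ circles.
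\end{proof}

\subsection{Building the quotient}

We will label edges of $V$ with the following elements.

\begin{lm}\label{lem:wreath}
Let $2\leq c\leq p$ and $q\geq1$. Some finite group contains elements $\beta_i$, $i\in\ZZ/c\ZZ$, with $\beta_i^p=1$, such that a product $\beta_i\beta_{i+1}\cdots\beta_{i+\nu-1}$ is trivial if and only if $cq$ divides $\nu$.
\end{lm}

\begin{proof}
Take $(\ZZ/q\ZZ)^p\rtimes\gen\sigma$, where $\sigma$ has order $p$ and permutes the coordinates cyclically. Let $\delta=(1,-1,0,\dots,0)$, and set
\[\beta_1=\dots=\beta_{c-1}=\sigma,\qquad\beta_c=\sigma^{1-c}\delta.\]
As $\sigma^{1-c}$ generates $\gen\sigma$, the element $\beta_c^p$ is the sum of all $p$ cyclic shifts of $\delta$, which is zero. Write $\nu=\nu_1c+\nu_0$ with $0\leq\nu_0<c$. If $\nu_0>0$, the product projects to $\sigma^{\nu_0}$ or $\sigma^{\nu_0-c}$, and is non-trivial. If $\nu_0=0$, it is conjugate to $\delta^{\nu_1}$, and $\delta$ has order $q$.
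\end{proof}

\begin{lm}\label{lem:action}
For each admissible word $\omega$, there is an action of $F$ on a finite set in which $\omega$ acts non-trivially and every $w^{n_w}$, $w\in A$, acts trivially.
\end{lm}

\begin{proof}
Read $\omega=f_0w_1^{r_1}f_1\cdots w_l^{r_l}f_l$ as a path in $V$ starting at $1$. The subpath reading $w_i^{r_i}$ runs along a circle $Z_i$. Let $\mathcal Z=\{Z_1,\dots,Z_l\}$. Repetitions may occur, but $Z_i\neq Z_{i+1}$. Otherwise $w_i=w_{i+1}$ and $f_i\in\gen{w_i}$ in $P$, and then \eqref{eq:P} contradicts admissibility.

\emph{Marking edges.} For each $i$, consider the two arcs of $Z_i$ which read $w_i^D$, one from the initial vertex of the subpath $w_i^{r_i}$ and one from its terminal vertex. Each has at least $D$ distinct edges, since $D\leq p$. We go through these $2l$ arcs in turn and mark one edge on each. When marking an edge on an arc of the circle $Z$, we avoid:
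\begin{itemize}
\item the edges of the subpaths reading $f_0,\dots,f_l$, and the edges already marked;
\item the edges of every circle other than $Z$ which belongs to $\mathcal Z$ or contains an edge already marked.
\end{itemize}
The first rule excludes at most $(k+1)R+2k$ edges. By Lemma~\ref{lem:circles}, the second concerns at most $k+2kM$ circles, each of which excludes at most $M^2$ edges of $Z$. Fewer than $D$ edges are excluded, so a choice is always available.

In the end, each marked edge lies on exactly one circle of $\mathcal Z$, and \emph{each circle outside $\mathcal Z$ contains at most one marked edge}. A circle $Z\in\mathcal Z$ contains $c_Z$ marked edges, where $2\leq c_Z\leq2k\leq p$.

\emph{Labeling edges.} For $Z=(w,g\gen w)\in\mathcal Z$, let $B_Z$ be the group given by Lemma~\ref{lem:wreath} for $c=c_Z$ and $q=q_Z=n_w/p$. Label the marked edges of $Z$ by $\beta_1,\dots,\beta_{c_Z}\in B_Z$, in cyclic order and in the direction of $Z$. Label unmarked edges by $1$, and give the reverse of an edge the inverse label. Multiplying along a path assigns to it a label in the free product $B$ of the groups $B_Z$, $Z\in\mathcal Z$.

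Every path reading $w^{n_w}$, $w\in A$, has trivial label. Indeed, it goes $n_w/p$ times around a circle $Z$. If $Z\in\mathcal Z$, it crosses $c_Zq_Z$ marked edges, and Lemma~\ref{lem:wreath} applies. If $Z\notin\mathcal Z$, one turn has a label of order dividing $p$, and $p$ divides $n_w/p$.

The path of $\omega$ has label $b_1\cdots b_l$, where $b_i\in B_{Z_i}$ is the label of the subpath $w_i^{r_i}$. This subpath crosses a marked edge, because $r_i\geq D$. So does its continuation by $w_i^{n_{w_i}-r_i}$, because $n_{w_i}-r_i\geq D$. Together they make $c_{Z_i}q_{Z_i}$ crossings of marked edges. The number made by the subpath alone is thus strictly between $0$ and $c_{Z_i}q_{Z_i}$, and $b_i\neq1$ by Lemma~\ref{lem:wreath}. Since $Z_i\neq Z_{i+1}$, the product $b_1\cdots b_l$ is non-trivial in $B$.

\emph{The action.} By Theorem~\ref{thm:classical}, this product survives in a finite quotient $\overline B$ of $B$. Let $x\in X$ permute $P\times\overline B$ by
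\[(g,b)\cdot x=(gx,\,b\lambda(g,x)),\]
where $\lambda(g,x)$ is the label of the $x$-edge leaving $g$. This defines a right action of $F$. A word moves the first coordinate along a path in $V$, and multiplies the second by the label of that path. So each $w^{n_w}$ acts trivially, while $\omega$ moves $(1,1)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pro:quotient}]
There are finitely many admissible words. Let $\overline F$ be the image of $F$ in the product of $P$ and the corresponding finite permutation groups from Lemma~\ref{lem:action}. Admissible words and elements of $S\setminus\{1\}$ survive in $\overline F$. The order $r$ of $w\in A$ in $\overline F$ divides $n_w$ and is a multiple of $p$. If $r<n_w$, then $D\leq p\leq r\leq n_w/2$, so $w^r$ is admissible, a contradiction.
\end{proof}

\subsection{Gluing the quotients}

\begin{proof}[Proof of Proposition~\ref{pro:main}]
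Write a non-trivial element of $K=K(F,H)$ as
\[\kappa=f_0c_1f_1\cdots c_kf_k,\qquad c_i=s_{a_i}^{-1}h_is_{b_i},\]
with $f_i\in F$, $h_i\in H$ and $a_i,b_i\in A$. If $k$ is minimal, this expression is reduced:
\begin{enumerate}
\item[(R1)] $h_i\notin\gen{z_{a_i}}$ whenever $a_i=b_i$;
\item[(R2)] $f_i\notin\gen{b_i}$ whenever $0<i<k$ and $b_i=a_{i+1}$.
\end{enumerate}
Apply Proposition~\ref{pro:quotient} to $S=\{1,f_0^{\pm1},\dots,f_k^{\pm1}\}$, with $2k+2$ in place of $k$, to obtain $D$. Choose a prime $p\geq2D$ which is large enough for that proposition and for which the hypothesis on $H$ holds. By (R1) and residual finiteness, $H$ has a finite quotient $\overline H$ in which
\[h_i\neq z_{a_i}^r\qquad\text{whenever }a_i=b_i\text{ and }|r|<D.\]
Combining it with the quotient in the hypothesis, we may assume that the order $n_w$ of each $z_w$ in $\overline H$ is divisible by $p^2$. Let $\overline F$ be given by Proposition~\ref{pro:quotient} for these $n_w$.

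Since $w\in\overline F$ and $z_w\in\overline H$ have the same order, $\overline F$ and $\overline H$ form a graph of finite groups as in Definition~\ref{def:K}. Its fundamental group $\overline K$ is a quotient of $K$, and is residually finite by Theorem~\ref{thm:classical}. It remains to show that $\kappa\neq1$ in $\overline K$.

Say that $c_i$ \emph{collapses} if $a_i=b_i$ and $h_i\in\gen{z_{a_i}}$ in $\overline H$. In that case $c_i=a_i^{r_i}$ in $\overline K$, and the choice of $\overline H$ lets us take $D\leq r_i\leq n_{a_i}-D$. Make this substitution for each $c_i$ that collapses. If no $c_i$ remains, then $\kappa$ has become an admissible word by (R2), or is an element of $S\setminus\{1\}$ if $k=0$. It is then non-trivial in $\overline F\leq\overline K$.

If some $c_i$ remains, we check that the new expression is reduced in $\overline K$; the normal form theorem then finishes the proof. Condition (R1) holds by the definition of collapsing. For (R2), let $c_i$ and $c_{j+1}$ be successive remaining factors with $b_i=a_{j+1}=w$. Between them lies
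\[y=f_ia_{i+1}^{r_{i+1}}f_{i+1}\cdots a_j^{r_j}f_j,\]
where $y=f_i$ if $j=i$. In the word $yw^Dy^{-1}w^{-D}$, rewrite $w^{-D}$ and each inverted power $a^{-r}$ of a collapsed factor as $w^{n_w-D}$ and $a^{n_a-r}$. This does not change its value in $\overline F$. The result has at most $2k+2$ powers, and it is admissible by (R2) for $f_i,\dots,f_j$. So $y$ does not commute with $w$ in $\overline F$, and in particular $y\notin\gen w$ there.
\end{proof}

We can now prove Theorem~\ref{mthm:A}, together with the criterion on $\Gamma$.

\begin{thm}[Theorem~\ref{mthm:A}]
Let $G$ be the fundamental group of a finite graph of free groups with cyclic edge groups, and let $\Gamma$ be the labeled graph of Section~\ref{sec:detect}. The following conditions are equivalent, and can be decided from a presentation of the splitting.
\begin{enumerate}
\item $G$ is residually finite.
\item Every Baumslag-Solitar subgroup of $G$ is residually finite.
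\item No component of $\Gamma$ contains both an unbalanced cycle and a strict path.
\end{enumerate}
\end{thm}

\begin{proof}
Residual finiteness passes to subgroups, so (1) implies (2). By Corollary~\ref{cor:obstructed}, (2) implies (3). If (3) holds, then $H_\Gamma$ is residually finite by Proposition~\ref{pro:unobstructed} and Theorem~\ref{thm:classical}. By Lemma~\ref{lem:psquared} and Proposition~\ref{pro:main}, so is $K(F,H_\Gamma)$, which contains $G$ by Lemma~\ref{lem:K}. Condition (3) is decidable by Remark~\ref{rem:algorithm}.
\end{proof}

\begin{rem}
The rank of $F$ played no role, since the counts in Lemma~\ref{lem:action} involve only $A$ and the given word. Finiteness of the underlying graph is needed to define $M$ and $N$. An example at the end of \cite{AM} shows that it cannot be dropped.
\end{rem}

\end{document}
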